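# Functorial Borel degrees over a fixed equivalence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupini showed that an essentially treeable equivalence relation carries exactly one functorial Borel degree, and that a non-treeable countable one carries at least two. We show that in the second case every analytic quasi-order embeds into these degrees. We also obtain continuum many degrees for every Borel orbit relation of a TSI group that is not essentially treeable, and for every orbit relation above $=^+$. Finally, we construct a Borel relation that is not essentially countable and yet carries only one degree.

## 1. Introduction

Polish groupoids are understood as in [L]. They include the action groupoids $G\ltimes X$ of Polish $G$-spaces. A *reduction* $\mathcal G\to\mathcal H$ is a Borel functor whose object map reduces the orbit relation $E_{\mathcal G}$ to $E_{\mathcal H}$. If one exists we write $\mathcal G\le_B\mathcal H$. Let $\mathbf D(E)$ be the partial order of bireducibility classes of Polish groupoids $\mathcal G$ with $E_{\mathcal G}\sim_B E$. It has at most $2^{\aleph_0}$ elements.

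**Previous results.** Lupini's main theorem [L, §8], which builds on [JKL, Theorem 3.7], has two halves.

* If $E_{\mathcal G}$ is essentially treeable and $E_{\mathcal H}$ is Borel, then $\mathcal G\le_B\mathcal H$ if and only if $E_{\mathcal G}\le_BE_{\mathcal H}$. Hence $|\mathbf D(E_{\mathcal G})|=1$.
* If $E$ is countable, Borel and not treeable, then $|\mathbf D(E)|\ge2$.

Chen [C] later represented all Polish groupoids by group actions, and related lifting problems for measured relations are studied in [PSV]. To my knowledge, the bound $2$ has not been improved, and $|\mathbf D(E)|$ has not been determined for any $E$ that is not essentially countable.

**New results.**

**Theorem A.** *Let $E$ be a non-treeable countable Borel equivalence relation. To each countable torsion-free group $A$ one can assign a countable Borel groupoid $\mathcal G_A$, with orbit relation exactly $E$, so that*
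$$\mathcal G_A\le_B\mathcal G_B\iff A\text{ embeds in }B.$$
*Consequently every analytic quasi-order embeds into $\le_B$ on the groupoids with orbit relation $E$.*

A Polish group is *TSI* if it has a compatible bi-invariant metric. Abelian groups and compact groups are TSI. The relation $=^+$ is equality of countable sets of reals.

**Theorem B.** *Let $E$ be the orbit relation of a Polish groupoid, and assume one of the following:*

*(a) $E$ is essentially countable;*

*(b) $E$ is Borel and bireducible with an orbit relation of a TSI Polish group;*

*(c) ${=^+}\le_BE$.*

*Then either $E$ is essentially treeable and $|\mathbf D(E)|=1$, or $(\mathcal P(\mathbb N),\subseteq)$ embeds in $\mathbf D(E)$ and $|\mathbf D(E)|=2^{\aleph_0}$.*

This gives continuum many degrees over $E_0^{\mathbb N}$, $\mathbb R^{\mathbb N}/\ell^2$, graph isomorphism, and the complete orbit equivalence relation. The next theorem extends the first half of Lupini's theorem. It also shows that Theorem B fails without some hypothesis on $E$.

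**Theorem C.** *There is a Borel equivalence relation $E_*$ which is a principal Polish groupoid, is not essentially countable, and has the following property. For all Polish groupoids $\mathcal G,\mathcal H$ with $E_{\mathcal G}\sim_BE_*$,*
$$\mathcal G\le_B\mathcal H\iff E_{\mathcal G}\le_BE_{\mathcal H}.$$
*In particular $|\mathbf D(E_*)|=1$.*

I do not know whether $|\mathbf D(E)|\in\{1,2^{\aleph_0}\}$ for every orbit relation $E$.

**Quoted results.** Besides standard descriptive set theory [K1] and Bass–Serre theory [Se], we use the following.

* **(F1)** Every countable Borel groupoid has a compatible Polish groupoid topology [L, §7].
* **(F2)** Every Polish groupoid is bireducible with the action groupoid of a Polish $H$-space, for some Polish group $H$ ([C] with [BK, 5.2.1]).
* **(F3)** An essentially countable orbit relation is bireducible with a countable Borel relation [K2, Theorem 1.5].
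* **(F4)** A countable Borel relation reducible to a treeable countable one is treeable [JKL, Proposition 3.3].
* **(F5)** Embeddability of countable torsion-free abelian groups is a complete analytic quasi-order [CT].
* **(F6)** A nonempty Polish $G$-space $X$ is *stormy* if the orbit map $W\to Wx$ is not open for any $x\in X$ and any nonempty open $W\subseteq G$. If the orbit relation of a Polish $G$-space $Y$ is Borel and not essentially countable, then some stormy $G$-space has a Borel $G$-embedding into $Y$ [H].
* **(F7)** $=^+$ reduces to its restriction to any comeager Borel subset of $\mathbb R^{\mathbb N}$ ([KSZ, Theorem 6.24]; see also [Sh]).

Throughout, $d\le1$ is a compatible left-invariant metric on the group under discussion, chosen bi-invariant if the group is TSI. We write $|g|=d(1,g)$ and $B(r)=\{g:|g|<r\}$.

## 2. Proof of Theorem A

We use the following observation twice. If a group acts on a tree without inversions and with torsion-free edge stabilizers, then each nontrivial torsion element fixes exactly one vertex. Its centralizer therefore fixes that vertex.

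Let $F$ be the free group of countably infinite rank.

**Lemma 2.1.** *For each countable torsion-free $A$ there is a countable simple group $K_A\supseteq F$ which contains involutions, all with centralizer isomorphic to $\mathbb Z/2\times A$. An embedding $A\to B$ induces a homomorphism $K_A\to K_B$ that is the identity on $F$.*

*Proof.* We use the Higman–Neumann–Neumann construction. Let $e$ be a free generator of $F$ and let $z$ have order $2$. Put
$$L_0=(\langle z\rangle\times A)*F,\qquad L_{n+1}=\langle L_n,\ t_g\ (g\in L_n\text{ of infinite order})\mid t_ggt_g^{-1}=e\rangle,$$
and $K_A=\bigcup_n L_n$. By the observation and induction, every nontrivial torsion element is conjugate to $z$, and the centralizer of $z$ is $\langle z\rangle\times A$. All elements of infinite order are conjugate.

A nontrivial normal subgroup contains an element of infinite order, since if it contains $z$ it contains $zeze^{-1}$. So it contains all such elements, including $e$ and $ez$. It therefore contains $z$ and equals $K_A$.

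An embedding $j:A\to B$ extends to $L_0$, and then successively by $t_g\mapsto t_{j(g)}$. Each extension is injective by Britton's lemma, so the induction continues. ∎

By the Feldman–Moore theorem, $E$ is induced by a Borel action of $F$ on a space $X$. Write $K=K_A$ and let $\iota:F\to K$ be the inclusion. Let $F*K$ act on $X$, with $K$ acting trivially. Define $\mathcal G_A$ as the quotient of $(F*K)\ltimes X$ by the relations
$$(v,x)=(\iota(v),x)\qquad(v\in F,\ vx=x).$$
The kernel at $x$ is generated by the elements $w^{-1}v^{-1}\iota(v)w$, where $w\in F*K$ and $v$ lies in the stabilizer $F_{wx}$. It depends in a Borel way on $x$. Thus $\mathcal G_A$ is a countable Borel groupoid with orbit relation $E$.

Fix an orbit $O$, a point $o\in O$, and elements $t_y\in F$ with $t_yo=y$ and $t_o=1$. Let $P$ be the amalgam of copies $K_y$ of $K$, for $y\in O$, over the common subgroup $F_o$. Here $F_o$ embeds in $K_y$ by $v\mapsto\iota(t_yvt_y^{-1})$. Then $\mathcal G_A|O\cong O\times P\times O$ via
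$$(w,y)\mapsto(wy,\ t_{wy}^{-1}wt_y,\ y)\quad(w\in F),\qquad (k,y)\mapsto(y,k_y,y)\quad(k\in K).\tag{2.1}$$
The inverse sends $(y',p,y)$ to $t_{y'}\psi(p)t_y^{-1}$, where $\psi(k_y)=t_y^{-1}kt_y$.

The Bass–Serre tree $T$ of $P$ has vertices $F_op$ and $K_yp$, with $F_op$ adjacent to $K_yp$ for each $y$. Its edge stabilizers are free. So every involution in an isotropy group of $\mathcal G_A$ has centralizer isomorphic to $\mathbb Z/2\times A$.

**Lemma 2.2.** *If $E\le_B\mathcal G_A$, then $E$ is treeable.*

*Proof.* We combine the induced action of [JKL, 3.7] with a Kurosh-type argument (compare [A]). Let $\Phi$ be a reduction, with object map $f$. On the pairs $(x,\gamma)$, where $\gamma\in\mathcal G_A$ has range $f(x)$, identify $(x,\gamma)$ with $(x',\Phi(x',x)\gamma)$ for $x'Ex$.

The source of $\gamma$ is a countable-to-one invariant of this identification. By the Lusin–Novikov theorem, the quotient $Y$ is standard Borel. The action $\delta[x,\gamma]=[x,\gamma\delta^{-1}]$ of $\mathcal G_A$ on $Y$ is free and has a countable-to-one anchor map. The map $x\mapsto[x,1_{f(x)}]$ reduces $E$ to its orbit relation $R$. By (F4) it suffices to find a treeing of $R$.

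The groups $F$ and $K$ act freely on $Y$. By (2.1), an $R$-class is a copy of $O\times P$, whose $F$-orbits are the sets $O\times F_op$ and whose $K$-orbits are the sets $\{y\}\times K_yp$. The intersection graph of these orbits is $T$.

The anchor map is $K$-invariant. So Lusin–Novikov lets us choose, in a Borel way, one point in each nonempty intersection of an $F$-orbit with a $K$-orbit, and one centre among the chosen points of each $K$-orbit. Join each centre to the other chosen points of its $K$-orbit, and put the Cayley tree on each $F$-orbit.

Contracting the Cayley trees in one $R$-class gives $T$ with one edge contracted at each $K$-vertex. This is a tree, so our graph is a treeing of $R$. ∎

*Proof of Theorem A.* If $A$ embeds in $B$, Lemma 2.1 gives a Borel functor $\mathcal G_A\to\mathcal G_B$ that is the identity on objects.

Conversely, let $\Phi:\mathcal G_A\to\mathcal G_B$ be a reduction. If $\Phi$ were trivial on every $K_A\times\{x\}$, it would kill all isotropy, by (2.1). It would then induce a reduction $E\to\mathcal G_B$, contradicting Lemma 2.2. So by simplicity $\Phi$ is injective on some copy of $K_A$. Comparing centralizers of involutions, $A$ embeds in $\mathbb Z/2\times B$. As $A$ is torsion-free, it embeds in $B$.

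The last assertion follows from (F5). ∎

Theorem B(a) now follows from Lupini's theorem, (F1), (F3), and Theorem A applied to the groups $\mathbb Z[1/p:p\in S]$, for sets $S$ of primes.

## 3. Extensions of Polish groups

For every Polish group $G$ we construct extensions $\pi:U\to G$ that are far from split. The construction is a topological version of the Magnus embedding. Its use of non-uniform precision is in the spirit of the scales of Ding and Gao [DG].

### 3.1. The construction

Fix a dense sequence $o_0=1,o_1,\dots$ in $G$. A *form* is a function $\theta:G^2\to[-1,1]$. The group $G$ acts on forms by diagonal left translation. A set $\Theta$ of forms is *admissible with radius $s>0$* if $B(s)\Theta$ is equicontinuous at each point. We fix countably many admissible sets, to be specified in §3.2.

Let a Polish group $\Lambda$ act continuously on a nonempty compact metrizable space $Z$. Let $M=C(Z,\mathbb R)$, with constant function $\mathbf 1$. A *chain* is a finitely supported function $z:G^2\to M$. The group $G\times\Lambda$ acts on chains, $G$ on the domain and $\Lambda$ on the values. Put
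$$\langle\theta,z\rangle=\sum_e\theta(e)z(e)\in M,\qquad\|z\|_\Theta=\sup_{\theta\in\Theta}\|\langle\theta,z\rangle\|.$$
Define $\partial(m\delta_{(a,b)})=m(\delta_b-\delta_a)$. Call $z$ a *cycle* if $\partial z=0$, and a *chain to $g$* if $\partial z=\mathbf 1(\delta_g-\delta_1)$. Writing $\nabla\varphi(a,b)=\varphi(b)-\varphi(a)$, a chain to $g$ satisfies
$$\langle\nabla\varphi,z\rangle=(\varphi(g)-\varphi(1))\mathbf 1.\tag{3.1}$$

Let $\mathcal F$ be the Hausdorff completion of the space of chains under the seminorms $\|\cdot\|_{o_nB(t)\Theta}$. Here $\Theta$ is one of the fixed sets and $t>0$ is a rational smaller than its radius. By equicontinuity, $(e,m)\mapsto m\delta_e$ is continuous. So $\mathcal F$ is a separable Fréchet space, and the orbit maps of chains are continuous.

Given $g_0$, $n$ and $t<t'$, there is $n'$ with $go_nB(t)\subseteq o_{n'}B(t')$ for all $g$ near $g_0$. Hence all translates of these seminorms are continuous, and $G\times\Lambda$ acts locally equicontinuously. Its action on $\mathcal F$ is therefore jointly continuous.

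The triples $(z,g,\lambda)$, with $z$ a chain to $g$, form a subgroup of $\mathcal F\rtimes(G\times\Lambda)$. Let $U=U(G;\Lambda,Z)$ be its closure, and let $\pi(z,g,\lambda)=g$. We call $U$ a *cover* of $G$. The map $\sigma(g)=(\mathbf 1\delta_{(1,g)},g,1)$ is a continuous section of $\pi$.

If $(w,h,\lambda)\in U$, then $w$ is a limit of chains to $h$. Indeed, an approximating chain to $h_n$ can be corrected by $\mathbf 1(\delta_{(h_n,h)}-\delta_{(h,h)})$, which tends to $0$. In particular $\ker\pi=N\rtimes\Lambda$, where $N$ is the closure of the cycles. The space $N$ is the closed span of the spaces $\zeta\otimes M$, with $\zeta$ a real-valued cycle.

### 3.2. The admissible sets

Let $r>0$ be rational.

*First family, used only when $G$ is TSI.* Put $D_n=\{o_0,\dots,o_n\}$. Let $\Theta_r$ consist of the forms which, for some $n$, are $n$-Lipschitz for the maximum metric and vanish on $(D_nB(r))^2$. Their translates by $B(r/2)$ are $n$-Lipschitz and vanish on $(D_nB(r/2))^2$. These open sets increase to $G^2$, so $\Theta_r$ is admissible with radius $r/2$.

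*Second family, used for all $G$.* Put
$$\ell_h(a)=\max(0,1-d(h,a)/r),\qquad k_h(a)=\sum_{n\ge0}8^{-n}\ell_h(ao_n)>0.$$
The functions $k_h$ are equicontinuous, and $k_{gh}(ga)=k_h(a)$. For fixed $a$, the value $k_h(a)$ is bounded away from $0$ as $h$ ranges over a ball of radius $r/2$. For $\mathbf h=(h_0,h_1,h_2)$ put
$$\chi_i=\frac{1/k_{h_i}}{\sum_j1/k_{h_j}},\qquad\theta^{\mathbf h}_{ij}(a,b)=\chi_i(a)\chi_j(b)-\chi_j(a)\chi_i(b),$$
and let $\Theta'_r=\{\pm\theta^{\mathbf h}_{01}:|h_0|<r/4\}$.

This set is admissible with radius $r/4$. To see this, take $\mathbf h^m$ with $|h_0^m|<r/2$, and $e_m\to e$ in $G^2$. Pass to a subsequence along which each $\ell_{h_i^m}$ converges pointwise to a Lipschitz function. Each $k_{h_i^m}$ then converges to a function $k_i$. Since $\{ao_n\}$ is dense for every $a$, each $k_i$ is identically zero or everywhere positive, and $k_0$ is positive.

If all three limits are positive, then $\theta^{\mathbf h^m}_{01}(e_m)$ and $\theta^{\mathbf h^m}_{01}(e)$ have the same limit. Otherwise both tend to $0$, since $\chi_0\le k_{h_j}/k_{h_0}$. This proves equicontinuity.

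### 3.3. Two geometric properties

**Lemma 3.1.** *Let $G$ be TSI and $r>0$ rational. There is an identity neighbourhood $V\subseteq U$ with the following property. For each $\varepsilon>0$ there is a finite symmetric $Q\subseteq G$ such that, whenever $d(\pi(u),Q)\ge3r$, the set $\pi(V\cap uVu^{-1})$ is covered by finitely many $\varepsilon$-balls.*

*Proof.* Let $V=\{(z,g,\lambda)\in U:|g|<r/4,\ \|z\|_{\Theta_r}<1/4\}$. Take $n\ge1/\varepsilon+2/r$ and $Q=D_nD_n^{-1}$. Let $u=(w,h,\mu)$ with $d(h,Q)\ge3r$. The function $\varphi(a)=\min(1,d(a,D_nB(r))/r)$ is $0$ on $D_nB(r)$ and $1$ on $hD_nB(r)$.

Choose a chain $w_0$ to $h$ with $\|w-w_0\|_{B(r/4)\Theta_r}<1/4$, and let $S$ be its support. The form
$$\theta=\max(0,1-\operatorname{dist}(\cdot,S)/\varepsilon)\,\nabla\varphi$$
lies in $\Theta_r\cap h\Theta_r$, and $\langle\theta,w_0\rangle=\mathbf 1$ by (3.1).

Suppose $vu=uv'$, where $v=(z,g,\lambda)$ and $v'=(z',g',\lambda')$ lie in $V$. Then
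$$(g,\lambda)w_0=w_0+(w-w_0)-(g,\lambda)(w-w_0)+(h,\mu)z'-z.$$
Each of the last four terms pairs with $\theta$ to a vector of norm less than $1/4$. So $\langle\theta,(g,\lambda)w_0\rangle\ne0$, and $gS$ comes within $\varepsilon$ of $S$. By bi-invariance, $g$ is within $\varepsilon$ of $a'a^{-1}$ for some first coordinates $a,a'$ of points of $S$. ∎

The next property is modelled on Sierpiński's decomposition of $\omega_1^3$.

**Lemma 3.2.** *Let $G$ be any Polish group and $r>0$ rational. There are an identity neighbourhood $V\subseteq\pi^{-1}B(r)$ and an open, left-invariant ternary relation on $U$, read "$(u_0,u_1)$ catches $u_2$", such that:*

*(i) if $\pi(u_0),\pi(u_1),\pi(u_2)$ have pairwise distances at least $r$, then some two of the $u_i$ catch the third;*

*(ii) for fixed $u_0,u_1$, the $\pi$-images of all elements caught by pairs in $u_0V\times u_1V$ are covered by finitely many $r$-balls.*

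*Proof.* For $u_i=(w_i,h_i,\lambda_i)$, say that $(u_0,u_1)$ catches $u_2$ if
$$\|\langle\theta_{01}^{\mathbf h},w_1-w_0\rangle\|>1/4.$$
This relation is left-invariant. By antisymmetry, $\theta^{\mathbf h}_{01}\in h\Theta'_r$ whenever $h$ is within $r/4$ of $h_0$ or of $h_1$. Since also $\theta_{01}^{\mathbf h}$ depends pointwise continuously on $\mathbf h$, the relation is open.

(i) We have $k_{h_i}(h_i)\ge1$ and $k_{h_j}(h_i)\le1/7$ for $j\ne i$. So $\chi_i(h_i)\le1/15$. Since $\sum_i\theta_{ij}^{\mathbf h}=\nabla\chi_j$, equation (3.1) gives
$$\sum_{i<j}\langle\theta^{\mathbf h}_{ij},w_j-w_i\rangle=\sum_j\langle\nabla\chi_j,w_j\rangle=\Big(\sum_j\chi_j(h_j)-1\Big)\mathbf 1.$$
This has norm at least $4/5$, so one of the three terms on the left has norm greater than $1/4$.

(ii) Let $V=\{(z,g,\lambda)\in U:|g|<r/4,\ \|z\|_{\Theta'_r}<1/16\}$. Choose a chain $w$ with $\|w_1-w_0-w\|_{h_0\Theta'_r}<1/16$. Suppose a pair in $u_0V\times u_1V$ catches $u_2$. The associated form $\theta$ lies in $h_0\Theta'_r\cap h_1\Theta_r'$, so $\|\langle\theta,w\rangle\|>1/16$.

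Let $S$ be the finite set of coordinates of points in the support of $w$. Suppose $h_2$ lies outside the $r$-balls around $ao_n$, for $a\in S$ and $n\le m$. Then $k_{h_2}\le8^{-m}$ on $S$. Hence $\chi_0\le c\,8^{-m}$ on $S$, with $c$ depending only on $h_0$ and $S$. For large $m$ this contradicts $\|\langle\theta,w\rangle\|>1/16$. ∎

A topological group $L$ is *Roelcke precompact* if for every identity neighbourhood $W$ there is a finite $Q$ with $L=WQW$.

**Corollary 3.3.** *If $L$ is Roelcke precompact and $\rho:L\to U$ is a continuous homomorphism, then $\pi\rho(L)$ has compact closure.*

*Proof.* Fix $r$, and take a symmetric identity neighbourhood $W\subseteq\rho^{-1}(V)$. Each pair in $L$ is a left translate of a pair in $W\times QW$. So there is $n$ such that, for each pair from $\rho(L)$, the elements it catches project into $n$ balls of radius $r$.

If $\pi\rho(L)$ contains $m$ points with pairwise distances at least $2r$, then (i) gives $\binom m3\le n\binom m2$. Thus $m$ is bounded, and $\pi\rho(L)$ is totally bounded. A totally bounded subgroup of a Polish group has compact closure. ∎

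### 3.4. Independent covers

For a prime $p$ let
$$\Lambda_p=\mathrm{Homeo}_+(S^1)\times \mathrm{SL}_2(\mathbb Q_p),\qquad Z_p=S^1\times\mathbb P^1(\mathbb Q_p),\qquad M_p=C(Z_p).$$
Put $U_p(G)=U(G;\Lambda_p,Z_p)$, with kernel $N_p\rtimes\Lambda_p$. Let $U_0(G)$ be the cover in which $\Lambda$ and $Z$ are trivial.

**Lemma 3.4.** *Let $p\ne q$ be primes. A continuous homomorphism from $M_q\rtimes\Lambda_q$ kills $M_q$ if its target is any of the following:*

1. *$U_p(G)$, with $G$ TSI;*
2. *the kernel of $U_p(G)\to G$, with $G$ arbitrary;*
3. *$U_0(G)$, with $G$ arbitrary.*

*Proof.* Neither factor of $\Lambda_q$ preserves a probability measure on $Z_q$. Taking total variations, neither preserves a nonzero signed measure. By Hahn–Banach, the vectors $\lambda m-m$, with $\lambda$ in either one factor, span a dense subspace of $M_q$. So it suffices to show that one factor is killed.

Proper normal subgroups of $\mathrm{SL}_2(\mathbb Q_q)$ are central. Hence this group has no nontrivial continuous homomorphism into:

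* a TSI group, since unipotents have conjugates tending to $1$;
* $\mathrm{Homeo}_+(S^1)$, whose compact subgroups are abelian, so that the commutator subgroup of $\mathrm{SL}_2(\mathbb Z_q)$ is killed;
* $\mathrm{SL}_2(\mathbb Q_p)$, since some open pro-$q$ subgroup maps into a pro-$p$ group.

In cases 1 and 2, $\mathrm{SL}_2(\mathbb Q_q)$ therefore maps into the abelian group $N_p$, and so is killed.

For case 3, $\mathrm{Homeo}_+(S^1)$ is generated by its point stabilizers, which are copies of $L=\mathrm{Homeo}_+[0,1]$. The group $L$ is Roelcke precompact, since it contains a dense continuous image of the oligomorphic group $\mathrm{Aut}(\mathbb Q,<)$. Its elements compactly supported in $(0,1)$ are dense and have conjugates tending to $1$. So $L$ maps trivially to every TSI group. By Corollary 3.3 it maps trivially to $G$. It then maps into the abelian kernel, and so is killed. ∎

For a set $S$ of primes, define the Polish group
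$$U_S(G)=\Big\{(g,(u_q)_{q\in S})\in G\times\prod_{q\in S}U_q(G):\pi(u_q)=g\text{ for all }q\Big\}.$$
It acts on every $G$-space $X$ through $G$, with the same orbits. If $T\subseteq S$, projection gives $U_S(G)\ltimes X\le_BU_T(G)\ltimes X$.

**Lemma 3.5.** *Suppose $U_S(G)\ltimes X\le_B\mathcal H$. Suppose also that, for $q\in S$, every continuous homomorphism from $M_q\rtimes\Lambda_q$ to an isotropy group of $\mathcal H$ kills $M_q$. Then $G\ltimes X\le_B\mathcal H$.*

*Proof.* Let $\Phi$ be the reduction. For each $x$, the map $\Phi(\cdot,x)$ is a Borel, hence continuous, homomorphism on $\prod_{q\in S}(N_q\rtimes\Lambda_q)$. It kills every $\zeta\otimes M_q$, and therefore kills $\prod_q N_q$. The section $\sigma:G\to U_S(G)$ is multiplicative modulo $\prod_q N_q$. So $(g,x)\mapsto\Phi(\sigma(g),x)$ is a reduction. ∎

## 4. Proof of Theorem B(b) and (c)

Let $X$ be a Polish $G$-space, $Y$ a Polish $H$-space, and $\pi:U\to H$ a cover. A reduction $G\ltimes X\to U\ltimes Y$ consists of a Borel reduction $f:X\to Y$ and a Borel cocycle $c:G\times X\to U$ such that
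$$f(gx)=\alpha(g,x)f(x),\qquad\text{where }\alpha=\pi c.$$
In Lemma 4.1 and Propositions 4.2 and 4.3, the reduction need only be defined on an invariant comeager Borel subset of $X$. The first lemma is a variant of Hjorth's orbit continuity lemma (see [LP, Lemma 2.5]).

**Lemma 4.1.** *There is a comeager $C\subseteq X$ such that:*

*(a) $f|C$ is continuous, and for $x\in C$ we have $gx\in C$ for comeagerly many $g$;*

*(b) $c$ is continuous on $\{(g,x):x,gx\in C\}$;*

*(c) if $x_n\to x$ in $C$ and $f(x_n)=k_nf(x)$ with $k_n\to1$, then $x_n=g_nx$ for some $g_n\to1$.*

*Proof.* Jankov–von Neumann uniformization gives a map $f'$ on the saturation of the range of $f$ with $f(f'(y))\in Hy$. A second application gives a C-measurable, hence Baire measurable, map $\gamma$ into $G$ with $f'(hf(x))=\gamma(h,x)x$.

Let $c$ and $\gamma$ be continuous on comeager sets $\Omega\subseteq G\times X$ and $\Omega'\subseteq H\times X$. By Kuratowski–Ulam there is a comeager Borel set $C_0$, on which $f$ is continuous, over whose points both sets have comeager sections. Put $C=\{x\in C_0:\forall^*g\ gx\in C_0\}$. Then (a) holds.

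For (b), let $(g_n,x_n)\to(g,x)$ in the indicated set. For generic $k$, all the pairs $(k,x_n)$ and $(kg_n^{-1},g_nx_n)$, and their limits, lie in $\Omega$. Now use
$$c(g_n,x_n)=c(kg_n^{-1},g_nx_n)^{-1}c(k,x_n).$$

For (c), choose $h$ so that $(h,x)$ and all $(hk_n^{-1},x_n)$ lie in $\Omega'$. Then $g_n=\gamma(hk_n^{-1},x_n)^{-1}\gamma(h,x)$ works. ∎

**Proposition 4.2.** *If $G=H$ is TSI and $X$ is stormy, then $G\ltimes X\not\le_BU\ltimes Y$.*

*Proof.* Suppose there is a reduction, and fix $x\in C$.

*Claim.* There is an open identity neighbourhood $W\subseteq G$ such that $\{\alpha(g_n,x)\}$ is totally bounded whenever $g_n\in W$, $g_nx\in C$ and $g_nx\to x$.

For open $O\ni x$ put $A_O=\{\alpha(h,x):hx\in O\cap C\}$. If for every radius some $A_O$ is covered by finitely many balls of that radius, take $W=G$. Otherwise fix a rational $r$ such that no $A_O$ is covered by finitely many $4r$-balls.

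Take $V$ from Lemma 3.1 and an identity neighbourhood $V_1$ with $V_1^2\subseteq V$. By (b) there are an open $O\ni x$ and a conjugation-invariant open $W\ni1$ such that $c(g,y)\in V_1$ whenever $g\in W$, $y\in O\cap C$ and $gy\in C$.

Let $(g_n)$ be as in the claim, let $\varepsilon>0$, and take $Q$ from Lemma 3.1. Choose $h$ with $hx\in O\cap C$ and $d(\alpha(h,x),Q)>3r$. By (a) and (b) we may perturb $h$ so that also $hg_nx\in C$ for all $n$. With $u=c(h,x)$, the cocycle identity gives
$$u\,c(g_n,x)\,u^{-1}=\big(u\,c(h,g_nx)^{-1}\big)\,c(hg_nh^{-1},hx).$$
The first factor tends to $1$ and the second lies in $V_1$. So eventually $c(g_n,x)\in V\cap u^{-1}Vu$. By Lemma 3.1, finitely many $\varepsilon$-balls cover $\{\alpha(g_n,x)\}$. This proves the claim.

For such a sequence, completeness of the bi-invariant metric gives a subsequence with $\alpha(g_n,x)\to k$. Continuity of $f|C$ gives $kf(x)=f(x)$. Apply (c) with $k_n=\alpha(g_n,x)k^{-1}$. Along the subsequence,
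$$g_nx=b_nx\quad\text{for some }b_n\to1.$$
The same conclusion holds without assuming $g_nx\in C$, because by (a) we can perturb the $g_n$ by elements tending to $1$.

Take an open $W_0\ni1$ with $W_0^{-1}W_0\subseteq W$. If $g,g_n\in W_0$ and $g_nx\to gx$, then along a subsequence $g_nx=gb_nx$ with $b_n\to1$. Thus $W_0\to W_0x$ is open, contradicting storminess. ∎

*Proof of Theorem B(b).* We may assume that $E$ is the orbit relation of a Polish $G$-space $Y$, with $G$ TSI. By part (a) we may assume that $E$ is not essentially countable. We claim that
$$U_S(G)\ltimes Y\le_BU_T(G)\ltimes Y\iff T\subseteq S.$$
Suppose a reduction exists and $p\in T\setminus S$. Lemmas 3.4(1) and 3.5 give $G\ltimes Y\le_BU_p(G)\ltimes Y$. This contradicts (F6) and Proposition 4.2. Taking complements of sets of primes embeds $\mathcal P(\mathbb N)$ in $\mathbf D(E)$. ∎

For the rest of this section, $X$ is the space of injective sequences of reals. The group $S_\infty$ acts freely on $X$, and we identify $=^+$ with the orbit relation of this action.

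**Proposition 4.3.** *For every Polish group $H$, cover $U$ of $H$, and Polish $H$-space $Y$, we have $S_\infty\ltimes X\not\le_BU\ltimes Y$.*

*Proof.* Suppose there is a reduction. Write $c(y,y')$ and $\alpha(y,y')$ for the values on the arrow from $y'$ to $y$. We may assume that all points of $C$ have dense range. A *box of length $n$* is a set $\{x:x(i)\in I_i\text{ for }i<n\}$, where the $I_i$ are pairwise disjoint nonempty open intervals.

Fix a rational $r>0$ and take $V$ from Lemma 3.2. By 4.1(b), every nonempty open set contains a box $O$, of some length $n$, such that
$$c(y,y')\in V\quad\text{for equivalent }y,y'\in O\cap C\text{ with }y|n=y'|n.\tag{4.1}$$

*Step 1. There are equivalent $y,y'\in O\cap C$ such that $y|n$ and $y'|n$ have disjoint ranges and $|\alpha(y,y')|<2r$.*

Suppose not. Choose $y_0,y_1,y_2\in O\cap C$ with the same range $A$ and with disjoint initial $n$-tuples. By Lemma 3.2(i) and left invariance, we can renumber them so that $(1,c(y_0,y_1))$ catches $c(y_0,y_2)$.

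By density of $A$ and 4.1(a), there are permutations $\beta_m$ of $A$ such that the points $y_i^m=\beta_m\circ y_i$ satisfy:

* $y_i^m\in O\cap C$ and $y_i^m\to y_i$;
* $y_i^m|n=y_i|n$ for $i=0,1$;
* the tuples $y_2^m|n$ have pairwise disjoint ranges.

The element of $S_\infty$ taking $y_i^m$ to $y_0^m$ does not depend on $m$. So by 4.1(b) and openness, $(1,c(y_0^m,y_1^m))$ catches $c(y_0^m,y_2^m)$ for large $m$. Translating, $(c(y_0,y_0^m),c(y_0,y_1^m))$ catches $c(y_0,y_2^m)$.

By (4.1), this pair lies in $V\times c(y_0,y_1)V$. Lemma 3.2(ii) now gives $m\ne m'$ with $|\alpha(y_2^m,y_2^{m'})|<2r$, a contradiction.

*Step 2. There is a box $O'\subseteq O$ such that $|\alpha(x,x')|<7r$ for all equivalent $x,x'\in O'\cap C$.*

Write $y'=gy$ for the pair from Step 1. Then $g^{-1}(i)\ge n$ for $i<n$. Choose a box $O'\subseteq O$ containing $y$, of length $n'$ exceeding all these $g^{-1}(i)$. By 4.1(b) we can arrange that $gO'\subseteq O$, and that $|\alpha(x,gx)|<2r$ whenever $x\in O'$ and $x,gx\in C$.

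Given $x,x'$, choose $x_1,x_2\in O'$ in their orbit, with $x_j,gx_j\in C$, such that $x_1|n=x|n$, $x_2|n=x'|n$, and $x_1,x_2$ agree on $[n,n')$. Then $(gx_1)|n=(gx_2)|n$. The path $x,x_1,gx_1,gx_2,x_2,x'$ gives the bound $r+2r+r+2r+r$.

By the Baire category theorem, some $x\in C$ lies in such a box $O'$ for every rational $r$. Take $x_m\to x$ in $C$, equivalent to $x$, with $x_m(0)\ne x(0)$. Then $\alpha(x_m,x)\to1$. By 4.1(c), $x_m=g_mx$ with $g_m\to1$. So eventually $x_m(0)=x(0)$, a contradiction. ∎

**Lemma 4.4.** *If $E$ is the orbit relation of a Polish $H$-space $Y$ and ${=^+}\le_BE$, then the disjoint sum ${=^+}\oplus E$ reduces to $E$.*

*Proof.* Let $f:X\to Y$ be a reduction. The stabilizer map $x\mapsto H_{f(x)}$ is Baire measurable, so it is Borel on a comeager Borel set $X_0$. We may assume that $\forall^*g\ gx\in X_0$ for each $x\in X_0$. Selecting coset representatives shows that
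$$R=\{(y,x):x\in X_0,\ yEf(x)\}$$
is an injective Borel image of a Borel set. Hence $R$ is Borel.

The set of $(y,t)$ with $t\in\operatorname{ran}x$ for some $x\in R_y$ is analytic and has countable sections. By Lusin's theorem it is covered by the graphs of Borel functions $t_n:Y\to\mathbb R$. Consider the pairs $(y,s)$, with $s\subseteq\mathbb N$, such that:

* $A=\{t_n(y):n\in s\}$ is infinite and $s=\{n:t_n(y)\in A\}$;
* comeagerly many injective enumerations of $A$ lie in $R_y$.

These pairs form a Borel set with at most one $s$ for each $y$. So its projection $Y_0=Hf(X_0)$ is Borel, and $E|Y_0\le_B{=^+}$. By (F7),
$${=^+}\oplus E|Y_0\ \le_B\ {=^+}\ \le_B\ {=^+}|X_0\ \le_B\ E|Y_0.$$
Use the identity on $Y\setminus Y_0$. ∎

*Proof of Theorem B(c).* By (F2), assume that $E$ is the orbit relation of a Polish $H$-space $Y$. Put
$$\mathcal H_S=(U_S(S_\infty)\ltimes X)\sqcup(U_0(H)\ltimes Y).$$
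By Lemma 4.4 its orbit relation is bireducible with $E$. If $T\subseteq S$ then $\mathcal H_S\le_B\mathcal H_T$.

Suppose $\mathcal H_S\le_B\mathcal H_T$ and $p\in T\setminus S$. Then $U_S(S_\infty)\ltimes X\le_B\mathcal H_{\{p\}}$. Since $S_\infty$ acts freely on $X$, cases 2 and 3 of Lemma 3.4 cover all isotropy groups of $\mathcal H_{\{p\}}$. Lemma 3.5 gives $S_\infty\ltimes X\le_B\mathcal H_{\{p\}}$.

By generic ergodicity, an invariant comeager Borel set is sent into one of the two summands. This contradicts Proposition 4.3. ∎

## 5. Proof of Theorem C

The relation $E_*$ is built from a simplified $(\omega,1)$-morass in the sense of Velleman [V]. The guiding idea is that Fraïssé-type constructions succeed up to size $\aleph_1$ (compare [KMS]). No result from those papers is needed.

### 5.1. The relation

Choose integers $0\le r_k<m_k$ with $m_0=1$ and $m_{k+1}=2m_k-r_k$, such that every natural number equals $r_k$ for infinitely many $k$. Identify $m$ with $\{0,\dots,m-1\}$. Define increasing maps $\varphi_k^0,\varphi_k^1:m_k\to m_{k+1}$ by
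$$\varphi_k^0(i)=i,\qquad\varphi^1_k(i)=\begin{cases}i&i<r_k,\\ i+m_k-r_k&i\ge r_k.\end{cases}$$
Elements of $m_k$ are *positions at level $k$*. Each position at level $k+1$ has a unique predecessor. By composing these maps, a binary word $w$ *carries* positions at level $n$ to positions at level $n+|w|$, preserving order.

A *thread* is a sequence $y\in\prod_k m_k$ with $y_{k+1}\in\{\varphi_k^0(y_k),\varphi_k^1(y_k)\}$ for all $k$. It *follows* $\xi\in2^{\mathbb N}$ at $k$ if $y_{k+1}=\varphi_k^{\xi_k}(y_k)$. Let $M_\xi$ be the set of threads that follow $\xi$ at all large $k$. On the Polish space $X$ of binary sequences with infinitely many zeros, define
$$\xi E_*\eta\iff M_\xi=M_\eta.$$
This relation contains eventual equality $E_0$.

Let $\xi[n,i]$ be the thread with value $i$ at level $n$ that follows $\xi$ from $n$ on. Write $\xi\sim_n\eta$ if $\xi|n=\eta|n$ and $\xi[n,i]=\eta[n,i]$ for all $i<m_n$. By monotonicity it suffices to check $i=m_n-1$.

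List the threads $\xi[n,i]$ in lexicographic order of $(n,i)$, omitting repetitions. This gives an enumeration $e(\xi)$ of $M_\xi$, continuous in $\xi$. Its first $m_n$ entries are the threads $\xi[n,i]$, in an order determined by $\xi|n$. We identify $E_*$ with the closed set
$$\{(\xi,g,\eta)\in X\times S_\infty\times X:e(\xi)=g\,e(\eta)\}.$$

A basic neighbourhood of $(\xi,\eta)$ prescribes $\xi|n$, $\eta|n$ and some equations $\xi[n,i]=\eta[n,i]$. It contains $((\xi|n)z,(\eta|n)z)$ for every $z\in X$, so source and range are open. Thus $E_*$ is a principal Polish groupoid, and is Borel in $X^2$. The sets $\{(\zeta,\zeta')\in E_*:\zeta|n=\xi|n,\ \zeta\sim_n\zeta'\}$ form a neighbourhood basis at $(\xi,\xi)$.

**Lemma 5.1.** *Let $f$ be a Borel reduction of $E_*$ to the orbit relation of a Polish $H$-space. There is an $E_0$-invariant dense $G_\delta$ set $C\subseteq X$, on which $f$ is continuous, such that the following hold for every $\varepsilon>0$.*

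*(G1) Let $\xi,\eta\in C$ satisfy $\xi E_0\eta$ and $hf(\eta)=f(\xi)$. For all large $j$ and all $z$ with $(\xi|j)z\in C$, there is $h'$ with $d(h,h')<\varepsilon$ and $h'f((\eta|j)z)=f((\xi|j)z)$.*

*(G2) Call $s\in2^l$ "$\varepsilon$-good" if $f(\zeta)\in B(\varepsilon)f(\zeta')$ whenever $\zeta,\zeta'\in C$ extend $s$, $\zeta E_*\zeta'$ and $\zeta\sim_l\zeta'$. For $\xi\in C$, the string $\xi|l$ is $\varepsilon$-good for all large $l$.*

*Proof.* For a finite flip $t$ and a basic open $O\subseteq H$, the set $\{\xi:f(\xi)\in Of(\xi+t)\}$ is analytic. Choose $C$ so that all these sets are relatively open in $C$. This gives (G1).

Choose a Baire measurable $\beta:E_*\to H$ with $\beta(\zeta,\eta)f(\eta)=f(\zeta)$. It is continuous on a comeager set $\Omega$. By the Kuratowski–Ulam theorem for open maps [L, §2.9], we may assume that $\Omega$ is comeager in the fibre $\{(\zeta,\eta):\eta E_*\zeta\}$ for each $\zeta\in C$.

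Given $\xi\in C$, pick $(\xi,\eta_0)\in\Omega$. Take a neighbourhood $O$ of it such that $\beta(a)\beta(a')^{-1}\in B(\varepsilon)$ for $a,a'\in O\cap\Omega$. Take open sets $O_1\ni(\xi,\xi)$ and $O_2\ni(\xi,\eta_0)$ with $O_2\cup O_1O_2\subseteq O$.

For large $l$ and $\zeta,\zeta'$ as in (G2), we have $(\zeta,\zeta')\in O_1$, and $O_2$ meets the fibre of $\zeta'$. For generic $\eta$ with $(\zeta',\eta)\in O_2$, both $(\zeta',\eta)$ and $(\zeta,\eta)$ lie in $O\cap\Omega$. Then $\beta(\zeta,\eta)\beta(\zeta',\eta)^{-1}$ is the required element of $B(\varepsilon)$. ∎

**Lemma 5.2.** *$E_*$ is not essentially countable.*

*Proof.* Otherwise apply Lemma 5.1 with $H$ countable and $d$ the discrete metric. Let $s\in2^l$ be $1$-good. Suppose $\zeta,\zeta'\in C$ extend $s$ and $\zeta\sim_l\zeta'$. By goodness, $f$ takes the value $f(\zeta)$ at each point $(\zeta'|j)(\zeta|[j,\infty))$. By continuity, $f(\zeta')=f(\zeta)$.

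We now build such a pair with $M_\zeta\ne M_{\zeta'}$. Start both sequences with $s0$ and repeat the following steps.

1. Append a common word that puts both into the next dense open set defining $C$.
2. Append zeros until $r_k$ is one more than the current position of $\zeta[l,m_l-1]$.
3. Append $1$ to $\zeta$ and $0$ to $\zeta'$.

Then $\zeta\sim_l\zeta'$. The thread $\zeta[l+1,m_l]$ lies above $\zeta[l,m_l-1]$, so it fails to follow $\zeta'$ at every use of step 3. Thus $f$ is not a reduction, a contradiction. ∎

### 5.2. Frames and ladders

Fix $f$, $H$ and $C$ as in Lemma 5.1. A *frame of length $n$* is a finite family of *members* $(s,h)\in2^n\times H$, together with a tail $z$. We require that $sz\in C$ for every member, and that $hf(sz)$ is the same for all members. We may *lengthen* a frame by moving an initial segment of $z$ onto all its strings.

For $l\le n$, the *$l$-height* of $(s,h)$ is the position to which $s|[l,n)$ carries $m_l-1$.

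**Lemma 5.3 (splitting).** *Let a frame of length $n$, a position $b<m_n$ and $\delta>0$ be given. There are a word $w$ carrying $b$ to $r_{n+|w|}$, an element $\gamma\in H$, and a frame consisting of two copies*
$$(sw0,\gamma h^0),\qquad(sw1,h^1)$$
*of each member $(s,h)$, where $d(h^e,h)<\delta$ for $e=0,1$.*

*Suppose a specified member $(s_0,g)$ has $l$-height less than $b$, and $s_0|l$ is $\varepsilon$-good. Then we can take $\gamma\in gB(\varepsilon)g^{-1}$.*

*Proof.* If no member is specified, let $(s_0,g)$ be any member. Let $w$ be a long initial segment of $z$, followed by zeros until $r_{n+|w|}$ equals the image of $b$. Choose $z'$ with $s_0w0z'\in C$.

By (G1) there are elements $h^e$ within $\delta$ of $h$ with $h^ef(swez')=gf(s_0wez')$. Choose $v$ with $vf(s_0w0z')=f(s_0w1z')$, and put $\gamma=gvg^{-1}$. Under the extra hypothesis, $s_0w0z'\sim_ls_0w1z'$, so we can take $|v|<\varepsilon$. ∎

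The words $w0$ and $w1$ agree on positions below $b$. Moreover, $w0$ carries *every* position below the image of $b$ under $w1$.

Put $\operatorname{osc}(\varepsilon,a)=\sup_{|v|<\varepsilon}|a^{-1}va|$. This is $2$-Lipschitz in $a$, and tends to $0$ with $\varepsilon$.

A *ladder of size $m$* in a frame of length $n$ consists of members $(s_i,g_i)$ for $i<m$, called *rungs*, together with parameters $l_i\le n$ and $\varepsilon_i>0$ and positions $b_0<\dots<b_{m-1}$, called *markers*. We require that:

* $s_i|l_i$ is $\varepsilon_i$-good;
* if $i+1<m$, the *height* of rung $i$, meaning its $l_i$-height, is less than $b_{i+1}$.

Markers are carried along when the frame is lengthened. The ladder is *$\tau$-stable* if
$$\sum_{j\ge i}\operatorname{osc}(\varepsilon_j,g_j^{-1}g_i)<\tau\qquad\text{for all }i<m.$$
Stability survives a common left translation and sufficiently small perturbations. By (G2), it also survives adding a top rung, provided we lengthen the frame and give the new rung a large $l$ and a small $\varepsilon$.

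Left invariance gives $d(\gamma\gamma'g,g)\le d(\gamma g,g)+d(\gamma'g,g)$. So a $\tau$-stable ladder has the following property.

**(†)** If $\gamma_j\in g_j'B(\varepsilon_j)g_j'^{-1}$, with each $g_j'$ sufficiently close to $g_j$, then any product of distinct $\gamma_j$ with $j\ge i$ moves $g_i$ by less than $\tau$.

Below, $\approx$ denotes an error in $d$ that can be made as small as desired by the choice of $\delta$ in successive splittings. Left translations are isometries, so these errors simply add.

**The sweep.** Suppose the members of a frame are divided into a *main* part and a *side* part. The main part includes rungs $r,\dots,m-1$ of a ladder. The side part includes a $\tau'$-stable ladder, possibly empty, whose markers and heights all lie below $b_r$. To *sweep from $r$*, do the following for $i=r,\dots,m-1$.

1. Transfer rung $i$, with its marker, to the top of the side ladder. Give it new parameters so that the side ladder remains $\tau'$-stable.
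2. If $i<m-1$, split at $b_{i+1}$, specifying rung $i$ with its *old* parameters, and call the resulting element $\gamma_i$. Keep the $0$-copies of the side members and the $1$-copies of the main members. Carry all markers along $w1$. Take $\delta$ small enough to keep the side ladder $\tau'$-stable.

In step 2 the side markers lie below $b_{i+1}$, so $w0$ and $w1$ carry them identically. Afterwards all side heights lie below the new $b_{i+1}$. So the procedure can continue, and it ends with a $\tau'$-stable side ladder.

Up to $\approx$, the sweep has these effects on the elements of $H$:

* the remaining main members are unchanged;
* the original side members are all multiplied by $\gamma_{m-2}\cdots\gamma_r$;
* rung $i$ is multiplied by $\gamma_{m-2}\cdots\gamma_i$, so the top rung is unchanged.

### 5.3. The recursion

At stage $k$ we have a frame of some length $n_k$. It contains members $(s^*,h_s)$ for $s\in2^k$, and a $\tau_k$-stable ladder of size $m_k$, with elements $g_i^k$ and markers $b_i^k$. For $t\in2^k$ put $a_t=(g^k_{m_k-1})^{-1}h_t$. The numbers $\tau_k$ decrease and satisfy
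$$\operatorname{osc}(3\tau_k,a_t)<2^{-k}\qquad(|t|<k).\tag{5.1}$$
Stage $0$ is obtained from any point of $C$ using (G2). Given stage $k$, choose $\tau_{k+1}$ to satisfy (5.1), and proceed in two parts.

*Refinement.* Sweep from $0$, with empty side part and $\tau'=\tau_{k+1}$. This gives a $\tau_{k+1}$-stable ladder of size $m_k$. By (†), each $g_i^k$ moves by less than $\tau_k$, up to $\approx$.

*Doubling.* In the refined ladder, split at marker number $r_k$, specifying rung $r_k-1$ if $r_k>0$. The side part consists of the $0$-copies of all members, with the markers carried along $w0$. The main part consists of the $1$-copies of the $(s^*,h_s)$ and of the rungs $i\ge r_k$, with their markers carried along $w1$. Sweep from $r_k$ with $\tau'=\tau_{k+1}$.

The side ladder now has size $m_k+(m_k-r_k)=m_{k+1}$, and is the ladder for stage $k+1$. The side and main copies of $(s^*,h_s)$ become $((s0)^*,h_{s0})$ and $((s1)^*,h_{s1})$. Lengthen the frame so that the cylinders of these strings lie in the $k$-th dense open set defining $C$.

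Let $\Gamma_0$ be the product of all the elements $\gamma$ used in the doubling, later ones on the left, and let $\Gamma_1=1$. For $e=0,1$ we have
$$h_{se}\approx\Gamma_eh_s,\qquad d\big(g^{k+1}_{\varphi_k^e(i)},\Gamma_eg_i^k\big)<3\tau_k.$$
For $e=0$, the inequality follows from the estimate for the refinement. For $e=1$, apply (†) also to the refined ladder. It applies to $i<r_k$ as well, since every split in the doubling uses a rung $j\ge r_k-1$. For $i=m_k-1$, the distance is $\approx0$ in both cases.

By (5.1), we can therefore arrange that
$$d(h_{se}^{-1}h_{te},\,h_s^{-1}h_t)<2^{-k},\qquad d(h_{se},\Gamma_eh_s)<2^{-k}\qquad(s,t\in2^k),\tag{5.2}$$
$$d\big(g^{k+1}_{\varphi_k^e(i)}a_t,\ \Gamma_eg_i^ka_t\big)<2^{-k}\qquad\text{if }|t|<k,\text{ or if }|t|=k\text{ and }i=m_k-1.\tag{5.3}$$
Moreover $(se)^*=s^*u_k^e$, for words $u_k^e$ independent of $s$. The remarks after Lemma 5.3 give:

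**(M1)** $u_k^e$ carries $b_i^k$ to $b^{k+1}_{\varphi_k^e(i)}$.

**(M2)** $u_k^0$ carries every position at level $n_k$ below $b^{k+1}_{m_k}$.

For $\xi\in X$ put $\xi^*=\bigcup_k(\xi|k)^*$. Then $\xi^*\in C$.

**The map $\xi\mapsto\xi^*$ reduces $E_*$ to itself.** By (M1), each thread $y$ determines a thread $y^*$ with $y^*_{n_k}=b^k_{y_k}$. Markers are distinct and predecessors are unique. So $y$ follows $\xi$ at $k$ exactly when $y^*$ follows $\xi^*$ throughout $[n_k,n_{k+1})$. Hence
$$y\in M_\xi\iff y^*\in M_{\xi^*},$$
and $\xi^*E_*\eta^*$ implies $\xi E_*\eta$.

Conversely, let $\xi E_*\eta$ and $x\in M_{\xi^*}$. Choose $k$ with $\xi_k=0$ such that $x$ follows $\xi^*$ from $n_k$ on, and let $y=\xi[k+1,m_k]$. By (M2), $x_j<y_j^*$ for all large $j$. The thread $y^*$ eventually follows both $\xi^*$ and $\eta^*$. So at every large $j$ where these sequences differ, $x_j<y_j^*<r_j$. Thus $x\in M_{\eta^*}$. By symmetry, $\xi^*E_*\eta^*$.

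**The cocycle.** Put $A_k(\xi,\eta)=h_{\xi|k}^{-1}h_{\eta|k}$. Let $k\ge n$, and let $i$ be the value of $\xi[n,m_n-1]$ at level $k$. Induction using (5.2) and (5.3) gives
$$d(h_{\xi|k},\,g_i^ka_{\xi|n})\le\sum_{n\le j<k}2\cdot2^{-j}<2^{2-n}.$$
Consequently
$$\xi\sim_n\eta\ \Longrightarrow\ |A_k(\xi,\eta)|<2^{3-n}\qquad(k\ge n).\tag{5.4}$$

Let $\xi E_*\eta$ and fix $n$. For all large $j$, the sequence $\eta'=(\eta|j)(\xi|[j,\infty))$ satisfies $\eta'\sim_n\eta$. For $k\ge j$ we have $A_k(\xi,\eta)=A_k(\xi,\eta')A_k(\eta',\eta)$. By (5.2) and (5.4),
$$d(A_k(\xi,\eta),A_j(\xi,\eta))<2^{1-j}+2^{3-n}.$$
So $A_k(\xi,\eta)$ is $d$-Cauchy. By symmetry, so is its inverse $A_k(\eta,\xi)$. Polish groups are complete in the two-sided uniformity, so $\alpha(\xi,\eta)=\lim_kA_k(\xi,\eta)$ exists. It is a Borel cocycle on $E_*$.

If $z_k$ is the tail of the frame at stage $k$, then
$$A_k(\xi,\eta)\,f((\eta|k)^*z_k)=f((\xi|k)^*z_k).$$
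Continuity of $f|C$ gives $\alpha(\xi,\eta)f(\eta^*)=f(\xi^*)$. Thus $\alpha$ and $\xi\mapsto f(\xi^*)$ form a reduction of the groupoid $E_*$ to the action groupoid.

*Proof of Theorem C.* By (F2) and this construction, $E_*\le_BE_{\mathcal H}$ implies $E_*\le_B\mathcal H$ for every Polish groupoid $\mathcal H$. Suppose $E_{\mathcal G}\sim_BE_*$ and $E_{\mathcal G}\le_BE_{\mathcal H}$. Applying a reduction $E_{\mathcal G}\to E_*$ to the endpoints of arrows gives $\mathcal G\le_BE_*\le_B\mathcal H$. The converse implication is immediate, and Lemma 5.2 completes the proof. ∎
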